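\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\def\calP{\mathcal{P}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newtheorem{observation}{Observation}
\begin{document}

\title{Weak Visibility Queries in Simple Polygons\\ in Constant Time per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\calP$ be a simple polygon with $n$ vertices whose coordinates are integers of $O(\log n)$ bits. For any fixed $\epsilon>0$, we preprocess $\calP$ in $O(n^{1+\epsilon})$ time and space so that the weak visibility polygon of a query segment is reported in $O(k)$ time on the word RAM, where $k$ is the output size. If the query has arbitrary real coordinates, the time is $O(k+\log n)$. The known structures with $O(k+\log n)$ query time use $O(n^3)$ space for segments and $O(n^{2+\epsilon})$ space for points. We also obtain $O(k\sqrt{\log n\log\log n})$ query time with $O(n\log n)$ space, and we show that $O(k)$ query time is impossible with $n^{1+o(1)}$ space.
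\end{abstract}

\section{Introduction}

Let $\calP$ be a simple polygon with $n$ vertices. A point $p$ {\em sees} a point $q$ if $\overline{pq}\subseteq\calP$. The {\em weak visibility polygon} $Vis(s)$ of a segment $s\subset\calP$ consists of the points seen by some point of $s$. We want to preprocess $\calP$ so that $Vis(s)$ can be reported quickly for a query segment $s$. We write $k$ for the size of $Vis(s)$, and $\epsilon$ for an arbitrarily small positive constant.

The first data structures for this problem are due to Bose {\em et al.}~\cite{BLM} and Aronov {\em et al.}~\cite{AGTZ}. Nouri Bygi and Ghodsi~\cite{NG11} reached $O(k+\log n)$ query time with cubic space. Chen and Wang~\cite{CW} reduced the preprocessing time for this bound to $O(n^3)$, and also obtained $O(k\log n)$ query time with linear space. They asked whether $O(k+\log n)$ query time is possible with subcubic preprocessing time and space. Later, Nouri Bygi and Ghodsi~\cite{NG13} gave a quadratic-space structure with $O(k+\log^2 n)$ query time. For query {\em points}, Bhore {\em et al.}~\cite{B26} recently obtained $O(k+\log n)$ time with $O(n^{2+\epsilon})$ space, and $O(k+n^{1/2+\epsilon})$ time with $O(n\log n)$ space. See Table~\ref{tab:summary}.

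Thus every known structure either spends logarithmic time per output vertex, or has a polynomial additive term, or uses roughly quadratic space or more. A closely related problem has a provable barrier of this kind. Chazelle and Liu~\cite{CL} showed that, on a pointer machine, reporting the $k$ edges of a convex subdivision crossed by a query segment in $O(k+\mathrm{polylog}\,n)$ time needs nearly quadratic space.

\begin{table}[t]
\centering
\caption{Bounds for visibility queries. Our results assume vertex coordinates of $O(\log n)$ bits. The earlier results allow real coordinates; we know of no better earlier bounds for integer ones.}
\label{tab:summary}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
Data Structure & Query & Size & Query Time\\
\midrule
\cite{BLM} & segment & $O(n^3)$ & $O(k\log n)$\\
\cite{AGTZ} & segment & $O(n^2)$ & $O(k\log^2 n)$\\
\cite{NG11,CW} & segment & $O(n^3)$ & $O(k+\log n)$\\
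\cite{CW} & segment & $O(n)$ & $O(k\log n)$\\
\cite{NG13} & segment & $O(n^2)$ & $O(k+\log^2 n)$\\
\cite{B26} & point & $O(n^{2+\epsilon})$ & $O(k+\log n)$\\
\cite{B26} & point & $O(n\log n)$ & $O(k+n^{1/2+\epsilon})$\\
Theorem~\ref{theo:first} & segment & $O(n^{1+\epsilon})$ & $O(k)$\\
Corollary~\ref{cor:real} & real segment & $O(n^{1+\epsilon})$ & $O(k+\log n)$\\
Theorem~\ref{theo:second} & segment & $O(n\log n)$ & $O(k\sqrt{\log n\log\log n})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

We show that the quadratic barrier disappears when the vertex coordinates fit in words of $O(\log n)$ bits. Our first data structure is built deterministically in $O(n^{1+\epsilon})$ time and space, and reports $Vis(s)$ in $O(k)$ worst-case time. For such polygons, this answers the question of Chen and Wang with a nearly linear bound, and it also improves the best bound for query points by a factor of $n$. The query segment may have arbitrary real coordinates at an additive cost of $O(\log n)$. Our second data structure spends $o(\log n)$ time per vertex and uses $O(n\log n)$ space.

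Our results do not cover polygons with arbitrary real coordinates. For coordinates bounded by $U\ge n$, the first structure keeps its size in words, and its query time becomes $O(k\log U/\log n)$. We prove that $O(k)$ query time requires both a polynomial overhead in space and a restriction on $U$.

There are two main steps. First, we trace the boundary of $Vis(s)$ in order, using $O(k)$ ray-shooting and shortest path queries and only $O(k)$ other work. The algorithm of~\cite{CW} processes events along $s$ with a priority queue, so faster geometric queries alone would not speed it up. Second, we answer both kinds of geometric queries in constant time. We express each of them as a constant number of walks, in a graph of nearly linear size, that compare one fixed point with a sequence of lines. Such a walk can be advanced by $\Omega(\log n)$ steps at once.

The tool for advancing a walk (Lemma~\ref{lem:arr}) adapts the slab technique that Chan and P\u{a}tra\c{s}cu~\cite{CP} developed for point location. We also use the relation between weak visibility and shortest path trees~\cite{GHLST}, the rotation of rays by shortest path queries~\cite{CW}, and the dual subdivisions of~\cite{CG}. A decomposition with constantly many levels is also used in~\cite{B26}.

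As by-products, on the word RAM we solve the problem of Chazelle and Liu with $O(n^{1+\epsilon})$ space, and we answer point visibility queries in polygons with holes in $O(k)$ time with $O(n^{2+\epsilon})$ space.

Section~\ref{sec:pre} fixes the model and develops the search tool. Section~\ref{sec:query} gives the query algorithm. The two data structures are in Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:further} contains the lower bound and the by-products, and Section~\ref{sec:con} concludes.

\section{Preliminaries}
\label{sec:pre}

The vertices of $\calP$ have integer coordinates of absolute value at most $U$, where $U\ge n$. We use a word RAM with multiplication and division whose words have at least $\log U$ bits. Let
\[
\lambda=\log U/\log n,
\]
so that $\lambda=O(1)$ for coordinates of $O(\log n)$ bits.

A rational number is {\em short} if its numerator and denominator have absolute value $U^{O(1)}$. The exponent is a constant fixed before preprocessing, large enough for the finitely many kinds of expressions that occur. A point or line is short if its coordinates or coefficients are. Arithmetic on short numbers, including the floor function, takes $O(1)$ time. Distinct short numbers differ by at least $U^{-O(1)}$.

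Let $V$ be the vertex set of $\calP$, and let $s=\overline{ab}$. Unless stated otherwise, $a$ and $b$ are short. As in~\cite{CW}, we assume that no three points of $V\cup\{a,b\}$ are collinear. A query point $a$ is handled by taking $b=a+(\eta,\eta^2)$ for a small enough $\eta=U^{-O(1)}$; then $a$ and $s$ see the same vertices and edges.

We orient $\partial\calP$ counterclockwise. The neighbors before and after a vertex $v$ are $v^-$ and $v^+$, and $e^+$ is the head of an edge $e$. The shortest path in $\calP$ from $p$ to $q$ is $\pi(p,q)$. We use two kinds of queries.
\begin{itemize}
\item A {\em first-turn query} gives two short points $p,q\in\calP$ such that no three points of $V\cup\{p,q\}$ are collinear. It asks for the vertex $\nxt(p,q)$ of $\pi(p,q)$ that follows $p$. This is $q$ if $p$ sees $q$.
\item A {\em ray-shooting query} gives a ray with short origin and direction that starts into the interior of $\calP$ and contains no vertex except possibly its origin. It asks for the first edge hit.
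\end{itemize}

We need the following standard facts.
\begin{description}
\item[(F1)] Suppose that $p$ sees a point $y$ of a segment $\overline{yq}\subseteq\calP$. Then $\pi(p,q)$ is a convex chain in the triangle $pyq$. If $y'$ moves from $y$ toward $q$, then $\overline{py'}$ stays in $\calP$ until it reaches $\nxt(p,q)$, and it meets no new vertex before that~\cite{GHLST,CW}.
\item[(F2)] The shortest path distance from a fixed point is a convex function along any segment in $\calP$~\cite{PSR}.
\item[(F3)] The shortest path tree and shortest path map of a vertex in an $m$-gon have size $O(m)$ and can be built in $O(m\log m)$ time~\cite{GHLST}.
\item[(F4)] Let $D$ be an edge of an $m$-gon. Choose affine coordinates in which $D$ joins $(0,0)$ to $(1,0)$, and represent the ray $x=t+\mu y$ entering through $D$ by the point $(t,\mu)$. Grouping the rays by the first edge that they hit gives a convex subdivision of size $O(m)$, which can be built in $O(m\log m)$ time. Its vertices represent lines through two polygon vertices~\cite{CG,GHLST}. We call it the {\em dual map} of $D$.
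\end{description}
All subdivisions that we use have short vertices. Unbounded ones are clipped to a triangle that contains every possible query point.

\subsection{Search Graphs}

In a {\em search graph}, each nonterminal node has a short directed line and three outgoing arcs, labeled left, on, and right. A start node and a point $z$ determine a walk, which at each node follows the arc describing the position of $z$. For example, Kirkpatrick's point location structure~\cite{Kirk} for a subdivision of size $m$ is a search graph with $O(m)$ nodes whose walks have length $O(\log m)$.

\begin{lemma}\label{lem:arr}
Let $B\ge4$. Given at most $B$ short lines, we can build a structure in $B^{O(1)}$ time and space that finds the cell, edge, or vertex of their arrangement containing a short point in $O(1+\log U/\log B)$ time.
\end{lemma}
\begin{proof}
First consider $B^{O(1)}$ short lines $\ell_1<\dots<\ell_m$ that are pairwise disjoint in a closed slab $x_L\le x\le x_R$ with short walls. View the lines as functions of $x$.

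Fix $i<j$. Let $L$ and $R$ be the values of $\ell_j-\ell_i$ at $x_L$ and $x_R$. For a point $(x,y)$ between $\ell_i$ and $\ell_j$, write $x=(1-t)x_L+tx_R$ and $H=(1-t)L+tR$, and map the point to
\[
(\xi,\zeta)=\bigl(tR/H,\ (y-\ell_i(x))/H\bigr)\in[0,1]^2 .
\]
For $i\le h\le j$, the image of $\ell_h$ is $\zeta=(1-\xi)\alpha_h+\xi\beta_h$. Here $\alpha_h$ is the value of $(\ell_h-\ell_i)/L$ at $x_L$, and $\beta_h$ is the value of $(\ell_h-\ell_i)/R$ at $x_R$. Both lie in $[0,1]$, so every image has slope at most $1$ in absolute value. Divide the unit square into $B\times B$ closed squares. For each square, store the lowest and highest lines meeting it. If there are none, store the two consecutive lines between which it lies. We build such a table for every pair $i<j$.

A query $z$ is first compared with $\ell_1$ and $\ell_m$. Suppose that it is known to lie strictly between $\ell_i$ and $\ell_j$. We look up its square and compare $z$ with the stored lines $\ell_{i'}$ and $\ell_{j'}$. This locates $z$, unless $z$ lies strictly between $\ell_{i'}$ and $\ell_{j'}$, in which case we continue with $(i',j')$.

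Both of these lines meet the square, so their images differ by at most $2/B$ at its middle abscissa. Hence $\min(\alpha_{j'}-\alpha_{i'},\beta_{j'}-\beta_{i'})\le2/B$. The product $LR$ therefore decreases by a factor of at least $B/2$. It always lies between $U^{-O(1)}$ and $U^{O(1)}$, which gives the time bound.

Applied to horizontal lines, this structure also searches among $B^{O(1)}$ short numbers. For a general arrangement, we search for the abscissa of $z$ among those of the vertices and the vertical lines. If we find it, a second one-dimensional search locates $z$. Otherwise $z$ lies in an open slab, at distance at least some fixed $\eta=U^{-O(1)}$ from its walls. We use the structure above for this slab shrunk by $\eta$ on both sides, with the two outer slabs truncated beyond all possible queries. \qed
\end{proof}

\begin{lemma}\label{lem:jump}
For any fixed $\delta>0$, a search graph with $N$ nodes can be preprocessed in $O(Nn^\delta)$ time and space so that the following holds. Given a start node and a short point whose walk has length $O(\log n)$, the end of the walk is found in $O(\lambda)$ time.
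\end{lemma}
\begin{proof}
Let $B=\max(4,\lfloor n^\gamma\rfloor)$ for a small constant $\gamma>0$, and let $h=\lfloor\log_3B\rfloor$. The first $h$ steps of all walks from a node involve fewer than $3^h\le B$ lines. Apply Lemma~\ref{lem:arr} to these lines. With each cell, edge, and vertex of their arrangement, store the node reached after $h$ steps, or the terminal if the walk ends earlier. For small $\gamma$ this takes $O(n^\delta)$ time and space per node. A walk is covered by $O(1/\gamma)$ such jumps, each taking $O(\lambda/\gamma)$ time. \qed
\end{proof}

\section{The Query Algorithm}
\label{sec:query}

This section proves the following reduction, which uses no assumption on the precision of the coordinates.

\begin{lemma}\label{lem:sweep}
The vertices of $Vis(s)$ can be reported in boundary order using $O(k)$ first-turn queries, $O(k)$ ray-shooting queries, and $O(k)$ additional time.
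\end{lemma}

Assume that $s$ is horizontal, with $a$ to the left of $b$. Two ray-shooting queries extend $s$ to a chord $\overline{a'b'}$ of $\calP$, with $a'$ beyond $a$ and $b'$ beyond $b$. We compute the part of $Vis(s)$ in the subpolygon $\calP^+$ that lies locally above the chord. The other part is computed symmetrically, and the two lists are concatenated.

A {\em sight line} is a segment in $\calP$ directed upward from a point of $s$.

\begin{observation}\label{obs:pin}
Let $\overline{yz}$ be a sight line. Let $v$ be a vertex in its interior with an incident edge strictly on its left (resp., right). Then no point of $\overline{vz}\setminus\{v\}$ sees a point of $s$ strictly to the left (resp., right) of $y$.
\end{observation}
\begin{proof}
Suppose that such a point $x$ sees such a point $y'$. The boundary of the triangle $xyy'$ lies in $\calP$, so the whole triangle does. But the edge at $v$ enters its interior, a contradiction. \qed
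\end{proof}

The procedure $\Sweep(v,e)$ rotates a ray counterclockwise around $v$, where $e$ is the edge currently hit. The top-level call has $v=a$, and $e$ is the edge containing $b'$. Set $u=b$ if $v=a$, and $u=\nxt(v,b)$ otherwise. Then repeat the following steps.
\begin{enumerate}
\item Let $w=\nxt(v,e^+)$. If $w$ is strictly to the left of the line directed from $u$ to $v$, report the point where this line meets $e$, and return.
\item If $w\ne e^+$, call $\Sweep(w,e)$.
\item Report $w$. If $v$ is a vertex and $w=v^-$, return.
\item If $w^+$ is to the left of $\overrightarrow{vw}$, set $e=\overline{ww^+}$. Otherwise shoot a ray from $w$ directly away from $v$, report the point hit, and let $e$ be the edge hit.
\end{enumerate}

\subsection{Proving Lemma~\ref{lem:sweep}}

We maintain the following condition for each recursive call $\Sweep(v,e)$.
\begin{quote}
$(*)$ Some sight line $\overline{y_0z_0}$ with $y_0\ne b$ passes through $v$ and ends in the interior of $e$. No edge other than $e$ touches it from the right, and $v^-$ is strictly on its left.
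\end{quote}
The chord $\overline{vz_0}$ then cuts off a subpolygon on its left that does not contain $s$. We call it the {\em region} of the call. The region of the top-level call is $\calP^+$. We show, by induction on the number of vertices in the region, that each call traces the boundary of $Vis(s)$ in its region.

Let $\theta_0$ be the initial direction of the ray, and let $\theta_1$ be the direction from $u$ to $v$. At the top level, $\theta_0=0$ and $\theta_1=\pi$. In a recursive call, $(*)$ shows that $v$ sees the points of $s$ just to the right of $y_0$. By (F1), $\theta_0<\theta_1<\pi$, and every direction in $[\theta_0,\theta_1]$ is the direction of a sight line to $v$. Moreover, either $u=b$, or $u$ is a vertex on the last of these sight lines with an incident edge strictly on its right.

At the start of each iteration, the current direction $\theta$ is less than $\theta_1$, and rays from $v$ in directions slightly greater than $\theta$ hit $e$. By (F1), $w$ is the next vertex met by the rotating ray, and the ray keeps hitting $e$ until then. The rotation to $w$ is by less than $\pi$, so Step~1 correctly tests whether $\theta_1$ is reached first. Every point swept before $\theta_1$ lies on a sight line through $v$, and is therefore visible.

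If $v$ is a vertex, the ray cannot pass the edge $\overline{vv^-}$, and we stop upon reaching $v^-$. Until then, $v^-$ is strictly to the left of the ray. Throughout the sweep, neither edge at $v$ is on its right.

It remains to consider the parts of the region that are not swept. There are three kinds.

{\em A pocket behind $w\ne e^+$.} The ray continues past $w$ to an interior point $z$ of $e$. The edges at $w$ do not enter the triangle just swept, so they are not on the right of the ray, and $w^-$ is strictly on its left. By general position, the sight line through $v$ and $w$ contains no further vertex and does not start at $b$. Thus $(*)$ holds for $\Sweep(w,e)$. By induction, this call treats the pocket cut off by $\overline{wz}$. If $w\ne v^-$, both edges at $w$ are strictly on the left of the ray, and the one facing $v$ is $\overline{ww^+}$. So Step~4 updates $e$ correctly.

{\em A pocket behind $w=e^+$.} Suppose that $w\ne v^-$. If $w^+$ is to the left of the ray, the ray simply moves on to the next edge. Otherwise it continues past $w$ to the point $z$ found in Step~4, and $\overline{wz}$ cuts off a pocket on its right. Let $y\in s$ be the start of this sight line. A segment from $s$ into the pocket must cross $\overline{wz}$ from left to right, so it starts strictly to the left of $y$. If $v=a$, there is no such point of $s$. Otherwise Observation~\ref{obs:pin}, applied at $v$, excludes such a segment. So nothing behind $\overline{wz}$ is visible.

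{\em The remainder at the end of the sweep.} If we return in Step~3, the ray has reached $\overline{vv^-}$ and nothing remains of the region. At the top level we return in Step~1 at the point $a'$, and again nothing remains. Otherwise we return in Step~1 at a point $z$, and the remainder is cut off by $\overline{vz}$ on its left. A segment from $s$ into the remainder must start strictly to the right of the sight line through $u$ and $v$. This is impossible if $u=b$, and is otherwise excluded by Observation~\ref{obs:pin} applied at $u$.

This completes the induction. The ray advances along $\partial\calP$ counterclockwise, so the points are reported in boundary order, each of them once. Every iteration either reports a visible vertex of $\calP$ or ends a call, and every recursive call belongs to a different visible vertex. Hence there are $O(k)$ calls and iterations, each making $O(1)$ queries. Lemma~\ref{lem:sweep} follows.

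\section{The First Data Structure}
\label{sec:first}

We triangulate $\calP$ and split it recursively along diagonals of the triangulation until only triangles remain. The resulting subpolygons are called {\em pieces}. An edge of a piece that is not an edge of $\calP$ is a {\em door}.

At odd depths, a piece with at least four doors is split so that each side receives at most two thirds of them. Every other piece is split so that each side receives at most five sixths of its triangles. Such diagonals exist because the dual tree has maximum degree three. The recursion has depth $O(\log n)$, each piece has at most six doors, and the pieces at any one depth have $O(n)$ vertices in total.

We store a search graph for point location in the triangulation, and a constant-time lowest common ancestor structure~\cite{HT} for the tree of pieces. Shortest paths between points of a piece stay in that piece.

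The following two lemmas are proved in the subsections below.

\begin{lemma}\label{lem:shoot}
After $O(n^{1+\epsilon})$ time and space preprocessing, a ray-shooting query takes $O(\lambda)$ time.
\end{lemma}

\begin{lemma}\label{lem:turn}
After $O(n^{1+\epsilon})$ time and space preprocessing, a first-turn query takes $O(\lambda)$ time.
\end{lemma}

Together with Lemma~\ref{lem:sweep}, they give our main result.

\begin{theorem}\label{theo:first}
Let $\calP$ be a simple polygon with $n$ vertices and integer coordinates bounded by $U\ge n$. For any fixed $\epsilon>0$, a data structure can be built in $O(n^{1+\epsilon})$ time and space that reports $Vis(s)$ in $O(k\log U/\log n)$ time for any query segment $s$ with short endpoints. For coordinates of $O(\log n)$ bits, the query time is $O(k)$.
\end{theorem}

\subsection{Proving Lemma~\ref{lem:shoot}}

Let $\delta=\epsilon/3$ and $h=\lceil\delta\log_2 n\rceil$. Each diagonal $D$ splits exactly one piece. If this piece has depth $i$, we define the {\em level} of $D$ to be $\lfloor i/h\rfloor$, and we let $Q_D$ be the ancestor of the piece at depth $h\lfloor i/h\rfloor$. There are $O(1)$ levels.

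For each of the two subpolygons into which $D$ divides $Q_D$, we build the dual map of $D$ and its point location graph. A piece serves as $Q_D$ for fewer than $2^h$ diagonals, so these graphs have $O(n^{1+\delta})$ nodes in total. We apply Lemma~\ref{lem:jump} to them and to the graph for the triangulation.

Given a ray, we find the first triangle that it enters by locating a point on the ray at a small enough distance $U^{-O(1)}$ from its origin. We then find the edge $D$ through which the ray leaves this triangle. While $D$ is a diagonal, we locate the ray in the appropriate dual map of $D$, and replace $D$ by the edge of $Q_D$ that is hit.

If the new $D$ is again a diagonal, it is a door of the old $Q_D$. It thus splits a proper ancestor of that piece and has a smaller level. So we reach an edge of $\calP$ after $O(1)$ point locations, each taking $O(\lambda)$ time.

\subsection{Proving Lemma~\ref{lem:turn}}

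Consider a piece $Q$ that is split by a diagonal $D=\overline{cd}$. We store the shortest path trees $T_c$ and $T_d$ of $c$ and $d$ in $Q$, and point location graphs for the two shortest path maps. For $p\in Q\setminus\{c,d\}$, write $p_c=\nxt(p,c)$ and $p_d=\nxt(p,d)$. Each is found by one point location.

The {\em apex} of a point $q$ is the last common point of $\pi(q,c)$ and $\pi(q,d)$. For $q\notin\{c,d\}$, it is $q$ itself if $q_c\ne q_d$, and otherwise it is the apex of $q_c$. We store the apex of every vertex. For every nonroot node of either tree, we also store its ancestor that is a child of the root.

To compute $\nxt(p,q)$, find a triangle containing $p$ and one containing $q$. If they coincide, the answer is $q$. Otherwise let $Q$ be their lowest common ancestor, and let $D=\overline{cd}$ be its diagonal. The path $\pi(p,q)$ meets $D$. We first dispose of some easy cases.
\begin{itemize}
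\item If $p$ or $q$ is an endpoint of $D$, the answer is read from its tree and map.
\item If $p_c=p_d$, every shortest path from $p$ to $D$ passes through this vertex, so it is the answer.
\item If the apex of $q$ is $c$ (resp., $d$), then $\pi(p,q)$ passes through it, and the answer is $p_c$ (resp., $p_d$).
\end{itemize}

In the remaining case, $p$ sees exactly the subsegment $J$ of $D$ between the rays $\overrightarrow{pp_c}$ and $\overrightarrow{pp_d}$. The two paths from the apex of $q$ to $c$ and $d$ form a funnel~\cite{LP}. List its vertices as $u_0=c,u_1,\dots,u_m=d$, with apex $u_j$, where $0<j<m$.

Let $\ell_i$ be the line through $u_{i-1}$ and $u_i$, and let $x_i=\ell_i\cap D$. The points $x_1=c,\dots,x_m=d$ appear in this order on $D$. For $x$ between $x_i$ and $x_{i+1}$, the path $\pi(q,x)$ ends with $\overline{u_ix}$. Parametrize $D$ from $c$ to $d$, and define
\[
\varphi(x)=|px|+|\pi(x,q)|,\qquad \psi(x)=|\pi(p,x)|+|\pi(x,q)| .
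\]
By (F2), $\psi$ is convex and $\varphi$ is strictly convex. They agree on $J$, and $\pi(p,q)$ meets $D$ at a minimizer of $\psi$.

The path from $q$ arrives at $x_i$ along $\ell_i$, and $p$ lies on the opposite side of the line of $D$. Differentiating the two lengths shows that $\varphi'(x_i)<0$ exactly when $p$ lies on the side of $\ell_i$ toward which $D$ is directed. By convexity, the indices with this property form a prefix $1,\dots,i^*$, possibly empty. The minimizer $x^*$ of $\varphi$ is $c$ if $i^*=0$, is $d$ if $i^*=m$, and is $\overline{pu_{i^*}}\cap D$ otherwise.

Now $x^*$ determines the answer.
\begin{itemize}
\item If $x^*$ is interior to $J$, it is a local, hence global, minimizer of $\psi$. The path runs straight from $p$ to $u_{i^*}$, which is the answer.
\item If $x^*$ is at or before the first endpoint of $J$, then $\psi$ is increasing on $J$. Its minimizer is therefore at or before that endpoint, and the answer is $p_c$.
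\item Symmetrically, in the last case the answer is $p_d$.
\end{itemize}

It remains to find $u_{i^*}$. We compare $p$ with $\ell_j$ and $\ell_{j+1}$ directly. Unless this shows that $i^*=j$, we are left with the following {\em path search} in $T_c$ or $T_d$, starting at $u_{j-1}$ or $u_{j+1}$. Direct all tree edges toward the root. Along the path from the start node to the root, $p$ lies on a prescribed side of the edges of some initial part, and on the other side of all later edges. We want the end of the initial part.

This is a walk in a search graph. For each choice of the side, create a node $(u,t)$ for every tree node $u$ and every $-1\le t\le\lceil\log_2n\rceil$. The nodes $(u,-1)$ are terminals. For $t\ge0$, if $u$ has a $2^t$-th ancestor $u'$, the node $(u,t)$ tests $p$ against the last edge of the path from $u$ to $u'$. It leads to $(u',t-1)$ if $p$ is on the prescribed side, and to $(u,t-1)$ otherwise. If there is no such ancestor, all of its arcs lead to $(u,t-1)$. A walk started with $t=\lceil\log_2n\rceil$ has length $O(\log n)$ and ends at the desired node.

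Over all pieces, the search graphs have $O(n\log^2n)$ nodes. A query uses $O(1)$ walks, so Lemma~\ref{lem:jump} completes the proof.

\subsection{Query Segments with Real Coordinates}

\begin{corollary}\label{cor:real}
Suppose that the vertex coordinates have $O(\log n)$ bits. On a real RAM with the usual operations on $O(\log n)$-bit words, $O(n^{1+\epsilon})$ time and space preprocessing suffices to report $Vis(s)$ in $O(k+\log n)$ time for any query segment with real endpoints. The floor function is never applied to a real number.
\end{corollary}
\begin{proof}
We find $a'$ and $b'$ in $O(\log n)$ time with a standard ray-shooting structure~\cite{HS}. Each remaining query in Section~\ref{sec:query} involves at most one of $a$ and $b$. Its answer depends only on the position of that point relative to the lines through two vertices. So it suffices to find a short point $\tilde a$ having the same position as $a$ relative to all these lines, and likewise $\tilde b$. We use $\tilde a$ and $\tilde b$ in the queries, and the true points in the rest of the algorithm.

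We apply the rounding method of Frank and Tardos~\cite{FT} in dimension three. The position of $a$ relative to a line is the sign of $f\cdot z$, where $z=(a_x,a_y,1)$ and $f$ is an integer vector with $\|f\|_1<N$, for some $N=O(U^2)$.

Scale $z$ so that $\|z\|_\infty=1$. Find a positive integer $r=N^{O(1)}$ and an integer vector $g$ with $\|rz-g\|_\infty<1/N$. This needs only $O(\log N)$ bits of $z$, obtained by binary search, and $O(\log N)$ operations of lattice reduction in fixed dimension~\cite{LLL}. If $f\cdot g\ne0$, then $f\cdot z$ has the sign of $f\cdot g$. Otherwise it has the sign of $f\cdot(rz-g)$.

The vector $rz-g$ has more zero entries than $z$, so we can repeat with it until it vanishes. This yields at most three integer vectors $g_1,g_2,g_3$, with any missing ones set to zero. For a large enough $M=N^{O(1)}$, the vector $M^2g_1+Mg_2+g_3$ has the same sign as $z$ against every such $f$, including $(0,0,1)$. It gives the homogeneous coordinates of $\tilde a$. \qed
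\end{proof}

\section{The Second Data Structure}
\label{sec:second}

We keep the decomposition and the algorithms above, but replace the search graphs by linear-space structures. Chan and P\u{a}tra\c{s}cu~\cite{CP} answer point location queries in a planar subdivision with short coordinates, using linear space, in time $O(\tau)$, where $\tau=\sqrt{\log U/\log\log U}$. We use their structure for the triangulation and all shortest path maps. We also use it for the dual maps of the diagonal of each piece in its two children. This takes $O(n\log n)$ space.

\begin{lemma}\label{lem:small}
With $O(n\log n)$ space, a first-turn query takes $O(\tau)$ time. A ray-shooting query from a point of $V\cup\{a,b\}$ takes $O(\tau\log\log n)$ time.
\end{lemma}
\begin{proof}
For first-turn queries, only the path search has to be replaced. In $T_c$, it visits only the root and vertices off $D$ that are their own apices. These form a subtree, which we decompose into heavy paths. We treat $T_d$ in the same way.

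Every heavy path is part of the funnel of its lowest vertex. The lines of its edges therefore do not meet in the open halfplane on the opposite side of $D$. We build a point location structure for their parts in that halfplane. We also build a linear-space, constant-time level ancestor structure~\cite{BF} on the tree of heavy paths.

A path to the root has $O(\log n)$ light edges. A binary search over them finds, in $O(\log\log n)=O(\tau)$ time, the heavy path containing the answer. One point location finishes the search.

Now consider a ray from $p$. It crosses a diagonal $\overline{cd}$ not incident to $p$, before hitting $\partial\calP$, exactly when $\nxt(p,c)\ne\nxt(p,d)$ and the ray lies between the directions to these two vertices. It crosses no diagonal incident to $p$. Each piece has $O(1)$ doors, so we can test in $O(\tau)$ time whether the ray leaves a given ancestor of its first triangle through a door.

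If the ray does not leave its first triangle, we are done. Otherwise, a binary search over the $O(\log n)$ ancestors finds the largest one that it leaves. The ray does not leave the parent of this piece, so it crosses the diagonal of the parent and ends in the other child. One point location in a dual map gives the edge hit. \qed
\end{proof}

Lemmas~\ref{lem:sweep} and~\ref{lem:small} give the following result.

\begin{theorem}\label{theo:second}
For a simple polygon with $n$ vertices and coordinates of $O(\log n)$ bits, there is a data structure of size $O(n\log n)$ that reports $Vis(s)$ in $O(k\sqrt{\log n\log\log n})$ time for any query segment $s$ with short endpoints.
\end{theorem}

\section{A Lower Bound and Two By-Products}
\label{sec:further}

\subsection{A Lower Bound}

We use two consequences of the cell-probe bounds of P\u{a}tra\c{s}cu and Thorup~\cite{PT} for predecessor search among $m$ keys of $\ell$ bits, with words of $\Theta(\ell)$ bits. Constant query time is impossible with space $m^{1+o(1)}$ when $\ell=2\log m$. It is also impossible with polynomial space when $\ell=\omega(\log m)$ and $\ell=m^{o(1)}$.

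\begin{theorem}\label{theo:lower}
With words of $\Theta(\log U)$ bits, query time $O(k)$ is impossible, even for query points, in each of the following cases:
\begin{enumerate}
\item the space is $n^{1+o(1)}$, and $U=n^C$ for a large enough constant $C$;
\item the space is $n^{O(1)}$, and $\log U$ is both $\omega(\log n)$ and $n^{o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
After doubling the keys and adding sentinels, we may assume that the keys $x_0<\dots<x_m$ are even integers in $[0,M]$, where $M=2^{\ell+O(1)}$. The query is an odd integer $x$ between $x_0$ and $x_m$. Define
\[
u_i=(x_i,x_i^2),\qquad v_i=\Bigl(\frac{x_i+x_{i+1}}2,\ x_ix_{i+1}-\frac12\Bigr).
\]
Let $\calP$ have the vertices $u_0,v_0,\dots,v_{m-1},u_m,u_{m-1},\dots,u_1$ in this order. Its upper chain consists of chords of the parabola $y=x^2$, and its lower chain lies below the parabola. So $\calP$ is simple and contains $q=(x,x^2)$.

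Suppose that $x_i<x<x_{i+1}$. Then $q$ sees $u_i$ and $u_{i+1}$. For $j>i+1$, the vertex $u_j$ is strictly above the line through $q$ and $u_{i+1}$. For $j>i$, the height of $v_j$ above this line is
\[
\frac{(x_j-x)(x_{j+1}-x_{i+1})+(x_{j+1}-x)(x_j-x_{i+1})-1}{2}>0 .
\]
A segment from $q$ to any of these vertices passes above $u_{i+1}$ and thus leaves $\calP$. The same holds to the left of $u_i$. Hence $k=O(1)$, and $Vis(q)$ identifies $i$.

These properties survive moving each vertex by a small enough distance $M^{-O(1)}$. We move the vertices one at a time on a finer grid, each avoiding $M^{O(1)}$ lines, to obtain general position for all possible queries. After scaling, the coordinates are integers bounded by $M^{O(1)}$. The theorem now follows from the predecessor bounds. \qed
\end{proof}

\subsection{Convex Subdivisions and Polygons with Holes}

The next corollary concerns the problem of Chazelle and Liu~\cite{CL}.

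\begin{corollary}\label{cor:sub}
A subdivision of a convex polygon into convex faces, with $n$ edges and short vertices, can be preprocessed in $O(n^{1+\epsilon})$ time and space for the following queries. Given a segment in the polygon with short endpoints, whose line contains no vertex, the $k$ edges that it crosses are reported in order in $O(\lambda(k+1))$ time.
\end{corollary}
\begin{proof}
Let $v_0,v_1,\dots$ be the vertices of a face in counterclockwise order, indexed cyclically. Suppose that we know a vertex to the right of the directed query line and one to its left. Between the first and the second, the side changes exactly once, at the edge through which the line leaves the face.

We find this edge with a search graph. Its node $(i,t)$ records that the change occurs between $v_i$ and $v_{i+2^t}$, and for $t>0$ it tests $v_{i+2^{t-1}}$. One initial test reduces any range to a range whose length is a power of two. By duality, each test compares the dual point of the query line with a fixed line. We keep a constant number of copies of the graph to account for the direction of the line and for vertical lines.

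The graphs have $O(n\log n)$ nodes in total, so Lemma~\ref{lem:jump} gives $O(\lambda)$ time per face. In the first face, the two initial vertices come from the triangle containing the start of the segment in a fixed triangulation of the faces. In later faces, they are the endpoints of the entry edge. \qed
\end{proof}

For point queries in polygons with holes, Pocchiola and Vegter~\cite{PV} obtain $O(k\log n)$ time using the visibility complex. Zarei and Ghodsi~\cite{ZG} obtain $O(k+(1+\min(h,k))\log n)$ time with $O(n^3)$ space, where $h$ is the number of holes. We speed up the traversal of the visibility complex.

\begin{corollary}
Consider a polygon with holes that has $n$ short vertices and a visibility graph of size $K=O(n^2)$. With $O(Kn^\epsilon)$ space, the visibility polygon of a short query point $q$ can be reported in $O(\lambda k)$ time.
\end{corollary}
\begin{proof}
For each edge $e$, represent the rays leaving $e$ by points as in (F4). The maximal connected sets of rays that reach one edge without touching a vertex are convex; they are the faces of the visibility complex~\cite{PV}. Their total size is $O(K)$, since each corner represents an extended edge of the visibility graph. We preprocess these subdivisions as in Corollary~\ref{cor:sub}. We also apply Lemma~\ref{lem:jump} to point location in the vertical decomposition, and to the angularly sorted list of edges seen from each vertex. These lists have total size $O(K)$.

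We rotate a ray around $q$, finding the first edge hit from the vertical decomposition. While the ray hits $e$, the reversed ray corresponds to a point moving along a line in the subdivision of $e$. This point leaves its face exactly when the chord through $q$ along the ray meets a vertex. That vertex is visible from $q$, and it is met twice in a full turn, so there are $O(k)$ events.

At each event, we update $e$ if necessary, using the list of the vertex. We then locate the new face, using a slightly rotated ray, and find its exit edge. Each event takes $O(\lambda)$ time. \qed
\end{proof}

\section{Conclusions}
\label{sec:con}

For simple polygons with coordinates of $O(\log n)$ bits, weak visibility polygons can be reported in constant time per vertex after $O(n^{1+\epsilon})$ preprocessing. For this query time, the factor $n^\epsilon$ in the space cannot be replaced by $n^{o(1)}$. The constant-time ray-shooting and first-turn queries may be useful for other problems in simple polygons.

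Theorem~\ref{theo:lower} concerns query time $O(k)$ and does not exclude better bounds with an additive $O(\log n)$ term. We do not know whether $O(k+\log n)$ time is possible with $n\,\mathrm{polylog}\,n$ space for integer polygons, or with $O(n^{1+\epsilon})$ space for polygons with arbitrary real coordinates.

\begin{thebibliography}{99}
\bibitem{AGTZ} B. Aronov, L. Guibas, M. Teichmann, and L. Zhang. Visibility queries and maintenance in simple polygons. {\em Discrete Comput. Geom.}, 27:461--483, 2002.
\bibitem{BF} M. Bender and M. Farach-Colton. The level ancestor problem simplified. {\em Theoret. Comput. Sci.}, 321:5--12, 2004.
\bibitem{B26} S. Bhore, C.-H. Liu, A. M. Naredla, Y. Nekrich, E. Oh, A. van Renssen, F. Staals, H. Wang, and J. Xue. Visibility queries in simple polygons. In {\em Proc. ICALP}, 2026. arXiv:2605.03334.
\bibitem{BLM} P. Bose, A. Lubiw, and J. I. Munro. Efficient visibility queries in simple polygons. {\em Comput. Geom.}, 23:313--335, 2002.
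\bibitem{CP} T. M. Chan and M. P\u{a}tra\c{s}cu. Transdichotomous results in computational geometry, I: Point location in sublogarithmic time. {\em SIAM J. Comput.}, 39:703--729, 2009.
\bibitem{CG} B. Chazelle and L. Guibas. Visibility and intersection problems in plane geometry. {\em Discrete Comput. Geom.}, 4:551--581, 1989.
\bibitem{CL} B. Chazelle and D. Liu. Lower bounds for intersection searching and fractional cascading in higher dimension. {\em J. Comput. Syst. Sci.}, 68:269--284, 2004.
\bibitem{CW} D. Z. Chen and H. Wang. Weak visibility queries of line segments in simple polygons. {\em Comput. Geom.}, 48:443--452, 2015. arXiv:1212.6039.
\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. {\em Combinatorica}, 7:49--65, 1987.
\bibitem{GHLST} L. Guibas, J. Hershberger, D. Leven, M. Sharir, and R. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. {\em Algorithmica}, 2:209--233, 1987.
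\bibitem{HT} D. Harel and R. Tarjan. Fast algorithms for finding nearest common ancestors. {\em SIAM J. Comput.}, 13:338--355, 1984.
\bibitem{HS} J. Hershberger and S. Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. {\em J. Algorithms}, 18:403--431, 1995.
\bibitem{Kirk} D. Kirkpatrick. Optimal search in planar subdivisions. {\em SIAM J. Comput.}, 12:28--35, 1983.
\bibitem{LP} D. T. Lee and F. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. {\em Networks}, 14:393--410, 1984.
\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, and L. Lov\'asz. Factoring polynomials with rational coefficients. {\em Math. Ann.}, 261:515--534, 1982.
\bibitem{NG11} M. Nouri Bygi and M. Ghodsi. Weak visibility queries in simple polygons. In {\em Proc. CCCG}, 2011.
\bibitem{NG13} M. Nouri Bygi and M. Ghodsi. Near optimal line segment weak visibility queries in simple polygons. arXiv:1309.7803, 2013.
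\bibitem{PT} M. P\u{a}tra\c{s}cu and M. Thorup. Time-space trade-offs for predecessor search. In {\em Proc. STOC}, pages 232--240, 2006.
\bibitem{PV} M. Pocchiola and G. Vegter. The visibility complex. {\em Int. J. Comput. Geom. Appl.}, 6:279--308, 1996.
\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. {\em Discrete Comput. Geom.}, 4:611--626, 1989.
\bibitem{ZG} A. Zarei and M. Ghodsi. Query point visibility computation in polygons with holes. {\em Comput. Geom.}, 39:78--90, 2008.
\end{thebibliography}

\end{document}
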